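\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{remark}{Remark}[section]
\def\al{\alpha}\def\de{\delta}\def\De{\Delta}\def\ep{\epsilon}
\def\ga{\gamma}\def\si{\sigma}\def\la{\lambda}\def\ph{\varphi}
\def\R{\mathbb{R}}\def\G{\mathcal{G}}\def\RR{\mathcal{R}}\def\EE{\mathcal{E}}
\def\wt{\widetilde}\def\wh{\widehat}
\def\law{\stackrel{\mathcal{L}}{\Longrightarrow}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\He}{He}
\def\qed{\hfill$\square$\bigskip}

\begin{document}

\title{A CLT for all integrated moments\\ of fractional Brownian local time increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
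\maketitle

\begin{abstract}
Write $L^x_t$ for the local time of a fractional Brownian motion with Hurst index $H$, and put $K=(1-H)/(2H)$. We prove that if $2/5<H<4/5$, then for every integer $p\ge2$ and every $t>0$
\[
\frac{\int(L^{x+h}_t-L^x_t)^p\,dx-A_{p,h,t}}{h^{pK+1/2}}\ \law\ c_p\Big(\int(L^x_t)^p\,dx\Big)^{1/2}\eta
\]
as $h\to0$. Here $\eta$ is an independent standard normal variable, $c_p$ is explicit, and $A_{p,h,t}$ is a combination of at most two of the integrals $\int(L^x_t)^k\,dx$. Neither end of the range of $H$ can be moved. For $p=2$ the limit is a renormalized derivative of self-intersection local time when $H<2/5$, a Rosenblatt variable when $H>4/5$, and the sum of a Rosenblatt variable and a mixed normal one when $H=4/5$.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $B$ be a fractional Brownian motion with Hurst index $0<H<1$, normalized so that $E(B_s-B_u)^2=|s-u|^{2H}$, and let $\{L^x_t\,;\,(x,t)\in\R\times\R_+\}$ be its jointly continuous local time. Set
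\begin{equation}
\De^hL^x_t=L^{x+h}_t-L^x_t,\qquad \al_{p,t}=\int(L^x_t)^p\,dx .
\end{equation}
Integrals with no limits are over $\R$. Throughout, $\eta$ is a standard normal variable independent of $B$, and $m_p=E\eta^p$. The following is known for ordinary Brownian motion.

\begin{theorem}\label{theo-bm}
Let $H=1/2$. For each integer $p\ge2$ there is a constant $c_p$ such that for each $t>0$
\begin{equation}
\frac{\int(\De^hL^x_t)^p\,dx-m_p2^ph^{p/2}\al_{p/2,t}}{h^{(p+1)/2}}\law c_p\sqrt{\al_{p,t}}\,\eta
\end{equation}
as $h\to0$. In particular $c_2^2=64/3$ and $c_3^2=192$.
\end{theorem}

The case $p=2$ is due to Chen, Li, Marcus and Rosen \cite{CLMR}, and the case $p=3$ to Rosen \cite{R}. Hu and Nualart \cite{HN2,HN3} gave other proofs. Rosen's method does not reach $p\ge4$, because it needs the limit to be determined by its moments. Campese \cite{C} treated all $p$, with a different subtraction term, and settled the conjecture made in \cite{R} for $p=4$. The form above is contained in a theorem of Campese, Lengert and Podolskij \cite{CLP}, which allows general $C^1$ functions in place of powers. Both \cite{C} and \cite{CLP} rest on the fact that Brownian local time is a semimartingale in $x$. For symmetric L\'evy processes, Marcus and Rosen obtained the law of large numbers for all $p$ in \cite{MR1} and the CLT for $p=2$ in \cite{MR2}.

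All of this work concerns Markov processes. For $H\ne1/2$ there are second order limit theorems for additive functionals at a single level \cite{HNX,JNNP}, but we know of no CLT for the integrated increments, even with $p=2$. Here we obtain one for every $p$, on a range of $H$ that turns out to be sharp.

Let $\ph_v$ be the centered normal density with variance $v$, and put $K=(1-H)/(2H)$. For $H>1/3$, that is $K<1$, define
\begin{gather}
\si^2=4\int_0^\infty\big(\ph_{s^{2H}}(0)-\ph_{s^{2H}}(1)\big)\,ds=\frac{2^{2-K}\,\Gamma(1-K)}{\sqrt{2\pi}\,(1-H)},\label{sigma}\\
\rho(u)=\tfrac12\big(|u+1|^{2K}+|u-1|^{2K}-2|u|^{2K}\big).
\end{gather}
If $H>2/5$ then $\rho\in L^2$, and we define $c_p>0$ by
\begin{equation}
c_p^2=\si^{2p}\sum_{n=2}^p n!\binom pn^2m_{p-n}^2\int\rho^n(u)\,du .\label{cp}
\end{equation}

\begin{theorem}\label{theo-main}
Let $2/5<H<4/5$ and let $p\ge2$ be an integer. There is a constant $b_p=b_p(H)$ such that for each $t>0$
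\begin{equation}
\frac{\int(\De^hL^x_t)^p\,dx-m_p\si^ph^{pK}\al_{p/2,t}-b_ph^{(p+2)K}\al_{p/2-1,t}}{h^{pK+1/2}}\law c_p\sqrt{\al_{p,t}}\,\eta\label{main}
\end{equation}
as $h\to0$, jointly with $\{B_s\,;\,s\le t\}$. When $p$ is odd both subtraction terms are absent. When $p=2$ or $H<2/3$ the second one is absent.

Equivalently
\begin{equation}
\frac{\int(\De^1L^x_T)^p\,dx-m_p\si^p\al_{p/2,T}-b_p\al_{p/2-1,T}}{T^{(p(1-H)+H)/2}}\law c_p\sqrt{\al_{p,1}}\,\eta\label{mainT}
\end{equation}
as $T\to\infty$.
\end{theorem}

For $H=1/2$ we have $\si^2=4$ and $\rho(u)=(1-|u|)^+$, and we recover Theorem \ref{theo-bm}.

The next theorem shows what replaces (\ref{main}) outside this range when $p=2$. For $H>3/4$ let
\begin{equation}
\RR_t=\lim_{\ep\to0}\ep^{-2}\int_0^{t-\ep}\big\{(B_{s+\ep}-B_s)^2-\ep^{2H}\big\}\,ds .\label{rosenblatt}
\end{equation}
The limit exists in $L^2$ and is a Rosenblatt variable \cite{T,DM}. Put
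\begin{equation}
\la=\frac{2^{3/(2H)}\,\Gamma(3/(2H))}{\pi H}\int_0^\infty(1-\cos\xi)\,\xi^{2-3/H}\,d\xi\in(0,\infty).\label{lambda}
\end{equation}

\begin{theorem}\label{theo-two}
Fix $t>0$ and let $Q_h=\int(\De^hL^x_t)^2\,dx$. As $h\to0$ the following hold.
\begin{enumerate}
\item[(i)] If $H<2/5$, then $h^{-2}(Q_h-EQ_h)$ converges in $L^2$ to a nonconstant random variable.
\item[(ii)] If $H=4/5$, then $h^{-3/4}(Q_h-\si^2h^{1/4}t)\law c_2\sqrt{\al_{2,t}}\,\eta-\la\RR_t$.
\item[(iii)] If $H>4/5$, then $h^{-6K}(Q_h-\si^2h^{2K}t)\to-\la\RR_t$ in probability.
\end{enumerate}
\end{theorem}

In (i) and (iii) the fluctuations are of larger order than $h^{2K+1/2}$. The limit in (i) is formally $\int(\partial_xL^x_t)^2dx$ minus its mean. This part is an elementary renormalization result in the spirit of \cite{HN1,Y,DaM}.

Self-similarity gives
\begin{equation}
\{(B_s,L^x_s)\}_{s,x}\stackrel{\mathcal L}{=}\{(hB_{sh^{-1/H}},\,h^{2K}L^{x/h}_{sh^{-1/H}})\}_{s,x}.\label{scale}
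\end{equation}
This reduces both theorems to $t=1$. With $T=h^{-1/H}$ it turns (\ref{main}) into (\ref{mainT}), and it turns $B$ into
\[
B^{(T)}=\{T^{-H}B_{Ts}\,;\,0\le s\le1\}.
\]

In place of the Markov property we use a decomposition of $B$ into independent scales, each with a finite range of dependence. Given the scales above a spatial size $r$, the increments $\De^1L^x_T$ are nearly independent at distances larger than $r$. We apply the method of moments conditionally on those scales. The conditional limit is Gaussian, so the obstacle met in \cite{R} does not arise.

The main work is to control the conditional mean. After subtracting suitable multiples of the local time, its relative size at a point is about $r^{2K-2}+r^{-\min(1,4K)}$. A CLT requires this to be smaller than $r^{-1/2}$, and that is the condition $2/5<H<4/5$. Finite range decompositions are a standard tool of the renormalization group; see \cite{BGM}. The inductive choice of subtraction terms follows the scheme of Polchinski \cite{Po}, which Duch \cite{Du} has used for cumulants in singular stochastic PDEs.

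Section \ref{sec-est} sets up the decomposition and states four estimates, which are proved in Section \ref{sec-proofs}. Section \ref{sec-main} reduces Theorem \ref{theo-main} to three lemmas, and Sections \ref{sec-ren}--\ref{sec-clt} prove them. Theorem \ref{theo-two} is proved in Section \ref{sec-two}. We do not treat the single value $H=2/5$. There $\int\rho^2$ diverges logarithmically, which suggests the following.

\begin{conjecture}
If $H=2/5$, then as $h\to0$
\[
\frac{Q_h-EQ_h}{h^2\sqrt{\log(1/h)}}\law\tfrac34\,\si^2\sqrt{\al_{2,t}}\,\eta .
\]
\end{conjecture}

\section{Estimates for local functionals}\label{sec-est}

We write $\jb x=1+|x|$, and $\cum$ for a joint cumulant. We use two standard facts.

The first is that $\sup_xL^x_1$ has moments of all orders. This follows from the bound $\|L^x_1-L^y_1\|_q\le C_q|x-y|^\vartheta$ for some $\vartheta>0$ (see \cite{GH,X}), Kolmogorov's theorem, and the Gaussian tail of $\sup_{s\le1}|B_s|$.

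The second is the formula of Leonov and Shiryaev \cite{LS}. A joint cumulant of $m$ products is a sum over those partitions of the set of all factors which connect the $m$ products. Each partition contributes the product of the cumulants of its blocks.

\subsection{The decomposition}

Fix an even $C^\infty$ function $\chi\ge0$ supported in $[-1/2,1/2]$, with $\chi(0)>0$. Let $g=\chi*\chi$, and normalize $\chi$ so that $2\int_0^\infty a^{2H-1}(g(0)-g(1/a))\,da=1$. For integers $j\ge0$ put
\[
\de_j=2^j,\qquad r_j=\de_j^H,\qquad\text{so that}\quad \de_j/r_j=r_j^{2K}.
\]
Let $W$ be white noise on $\R\times(0,\infty)$. For $s\in\R$ set
\begin{align*}
X^j_s&=\int_{a\le\de_j}a^{H-1}\chi\Big(\frac{s-u}a\Big)W(du,da),\\
U^j_s&=\int_{a>\de_j}a^{H-1}\Big\{\chi\Big(\frac{s-u}a\Big)-\chi\Big(\frac ua\Big)\Big\}W(du,da).
\end{align*}
The process $X^j-X^j_0+U^j$ does not depend on $j$ and is a fractional Brownian motion. We take it as $B$. The process $X^j$ is stationary, with covariance
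\begin{equation}
g_j(s)=\int_0^{\de_j}a^{2H-1}g(s/a)\,da .\label{gj}
\end{equation}
Thus $g_j(s)=0$ for $|s|\ge\de_j$, and $g_j(0)=\nu r_j^2$ with $\nu=g(0)/(2H)$.

For $i\le j$ let $Z^{i,j}=X^j-X^i$. This is a smooth stationary process with range of dependence $\de_j$. It is independent of $X^i$ and $U^j$, and $U^i=Z^{i,j}-Z^{i,j}_0+U^j$. The laws of $X^j$ and $Z^{i,j}$ are invariant under $s\mapsto-s$. Also $\{X^{i+j}_{\de_is}\}_{j,s}$ has the law of $\{r_iX^j_s\}_{j,s}$.

Given $A\ge1$, let $I_{j,s}=[s-A\de_j,s+A\de_j]$. For a $C^2$ function $y$ put
\[
[y]_{j,s}=r_j^{-1}\sup_{I_{j,s}}\big(\de_j|y'|+\de_j^2|y''|\big),\qquad \|y\|_{j,s}=r_j^{-1}|y(s)|+[y]_{j,s}.
\]
For $m\ge1$ the $m$-th derivatives of $Z^{i,j}$ and $U^i$ have variance at most $C_mr_i^2\de_i^{-2m}$. By Sobolev's inequality, and by scaling for $X^i$, the variables
\begin{equation}
[Z^{i,j}]_{i,s},\qquad[U^i]_{i,s},\qquad r_i^{-1}\sup_{I_{i,s}}|X^i|\label{gauss}
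\end{equation}
have moments of each order bounded uniformly in $i,j,s$.

\subsection{Local functionals}

Let $V=\{V_T\,;\,T>0\}$ be a family of functions of a real $C^2$ path $y$. We say that $V$ is \emph{local at scale $j$, of size $a$}, if
\[
V_T(y)=\int f_{T,s}(y)\,ds
\]
for a measurable density $f$ which satisfies the following conditions for some $A\ge1$ and $\ep>0$.
\begin{enumerate}
\item[(L1)] $f_{T,s}(y)$ depends only on the restriction of $y$ to $I_{j,s}$. It vanishes if $I_{j,s}$ does not meet $[0,T]$.
\item[(L2)] If $I_{j,s}\subset[0,T]$, then $f_{T,s}(y)=f(y(s+\cdot))$. The function $f$ does not depend on $T$ or $s$, and $f(y(-\,\cdot))=f(y)$.
\item[(L3)] $f_{T,s}$ extends holomorphically to the strip of complex $y\in C^2(I_{j,s})$ with $\|\mathrm{Im}\,y\|_{j,s}<\ep$. On this strip, for every $M$,
\begin{equation}
|f_{T,s}(y)|\le C_M\,a\,r_j^{-1}\jb{y(s)/r_j}^{-M}\jb{[y]_{j,s}}^{C_M}.\label{L3}
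\end{equation}
\end{enumerate}
The constants $A,\ep,C_M$ are always understood to be independent of $T$, of the scale indices, and of any spatial parameters. In the lemmas below, the constants in the conclusion depend only on those in the hypothesis and on $m$. Increasing $A$ and $C_M$ or decreasing $\ep$ preserves the conditions, and sizes add under sums. We suppress $T$ from the notation.

For a real $C^2$ path $y$, let $L^x(y+X^j)$ be the local time of $y+X^j$ on $[0,T]$. Define
\begin{equation}
\ell_j(y)=EL^0(y+X^j)=\int_0^T\ph_{\nu r_j^2}(y(s))\,ds,\qquad d_j(y)=\ell_j(y-1)-\ell_j(y).
\end{equation}

\begin{lemma}\label{lem-lt}
Let $m\ge1$ and $|x_1|\le r_j$. Then
\[
y\mapsto\cum\big(L^{x_1}(y+X^j),\dots,L^{x_m}(y+X^j)\big)
\]
is local at scale $j$, of size $r_j^{2K(m-1)}\prod_l\jb{x_l/r_j}^{-2}$. In particular $\ell_j$ has size $1$. The functional $d_j$ is local at scale $j$, of size $r_j^{-1}$.
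\end{lemma}

\begin{lemma}\label{lem-cum}
Let $V_1,\dots,V_m$ be local at scale $j$, of sizes $a_1,\dots,a_m$. Let $Z=Z^{j,j+1}$ and $x_1=0$. Then
\[
y\mapsto\cum\big(V_1(y+Z-x_1),\dots,V_m(y+Z-x_m)\big)
\]
is local at scale $j+1$, of size $r_j^{2K(m-1)}\prod_la_l\jb{x_l/r_j}^{-2}$.
\end{lemma}

The next lemma is the key estimate. Seen from a coarser scale, every local functional looks like a multiple of the local time. Put
\[
\beta=\min(1,4K),\qquad \Pi_{i,j}V(y)=EV(y+Z^{i,j}).
\]
Note that $\Pi_{i,j}\ell_i=\ell_j$.

\begin{lemma}\label{lem-av}
Let $V$ be local at scale $i$, of size $a$. There is a number $\overline V$, independent of $T$, with $|\overline V|\le Ca$, such that for all $j\ge i$ the functional $\Pi_{i,j}V-\overline V\ell_j$ is local at scale $j$, of size $a(r_i/r_j)^\beta$.
\end{lemma}

\subsection{Evaluation along the path}

Let $T\ge2$ and $R=T^H$, so that $T=R^{2K+1}$. Let $J$ be the least integer with $\de_J\ge T$. Put $\wt B=B+X^J_0=X^J+U^J$. From now on $L^x$ denotes the local time of $\wt B$ on $[0,T]$, and
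\[
D^x=L^{x+1}-L^x .
\]
Passing from $B$ to $\wt B$ only shifts $x$, so it changes none of the integrals in Section \ref{sec-intro}.

For $0\le j\le J$ let $Y^j=\wt B-X^j$. Let $\G_j$ be the $\si$-field generated by $W$ on $\{a>\de_j\}$. We write $E_j,\Cov_j,\cum_j$ for conditioning on $\G_j$. These $\si$-fields decrease with $j$. The path $Y^j$ is $\G_j$-measurable, $X^j$ is independent of $\G_j$, and $Y^j=Y^{j+1}+Z^{j,j+1}$.

For a random variable $\xi$ and a number $b$, we write $\xi\prec b$ if
\[
\|\xi\|_q\le C_{q,\ep}R^\ep b\qquad\text{for all }q\ge1,\ \ep>0,
\]
uniformly in $T$, the scale indices and the spatial variables. Such bounds can be multiplied and integrated, and they pass to conditional expectations.

\begin{lemma}\label{lem-ev}
If $V$ is local at scale $j\le J$, of size $a$, then
\[
V(Y^j-x)\prec aR^{2K}\jb{x/R}^{-2}.
\]
\end{lemma}

\section{Proof of Theorem \ref{theo-main}}\label{sec-main}

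In Sections \ref{sec-main}--\ref{sec-clt} we assume $2/5<H<1$, unless more is stated. Fix $\ga$, not an integer multiple of $K$, such that
\begin{equation}
\max(0,2K-1)<\ga<\min(\beta,2-2K),\qquad\text{and}\quad\ga>1/2\ \text{ if }H<4/5 .\label{gamma}
\end{equation}
This is possible because $K<3/4$, and because $K>1/8$ when $H<4/5$. For a pair $\mu=(n,k)\neq(0,0)$ of nonnegative integers put
\[
|\mu|=n+2k,\qquad\ga_\mu=\tfrac12\ga\min(n,2),\qquad e_\mu=(|\mu|-2)K-\ga_\mu .
\]
We call $|\mu|$ the weight of $\mu$, and also the weight of the monomial $D^nL^k$. Note that $\ga_{\mu+\mu'}\le\ga_\mu+\ga_{\mu'}$.

Given constants $c_{n,k}$, consider the formal power series
\begin{gather}
\theta(z,w)=w-\sum_{n\ge1,\ n+k\ge2}c_{n,k}z^nw^k,\nonumber\\
e^{zD+\theta(z,w)L}=\sum_{n,k}P_{n,k}(D,L)\frac{z^nw^k}{n!\,k!},\label{Pdef}\\
\log E\exp\big\{z(L^1-L^0)(y+X^j)+\theta(z,w)L^0(y+X^j)\big\}=\sum_{\mu=(n,k)}V^j_\mu(y)z^nw^k .\label{Vdef}
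\end{gather}
We abbreviate $P_{n,k}(D^x,L^x)$ to $P^x_{n,k}$. Conditioning on $\G_j$ gives
\begin{equation}
\sum_{n,k}E_jP^x_{n,k}\frac{z^nw^k}{n!\,k!}=\exp\Big\{\sum_\mu V^j_\mu(Y^j-x)z^nw^k\Big\}.\label{EP}
\end{equation}

Theorem \ref{theo-main} rests on the next three lemmas. The first one fixes the constants $c_{n,k}$ for the rest of the paper.

\begin{lemma}\label{lem-ren}
The constants $c_{n,k}$ can be chosen, independently of $T$ and $j$, so that each $V^j_\mu$ is local at scale $j$, of size $r_j^{e_\mu}$. For this choice $c_{2,0}=\si^2/2$.
\end{lemma}

\begin{lemma}\label{lem-coarse}
Let $H<4/5$, $n\ge2$ and $p=n+2k$. For every $\ep>0$ and $0\le j\le J$
\[
\Big\|E_j\int P^x_{n,k}\,dx\Big\|_2\le C_\ep R^{pK+1/2+\ep}\,r_j^{1/2-\ga}.
\]
\end{lemma}

\begin{lemma}\label{lem-clt}
Let $p\ge2$ and $F=\sum a_n\int P^x_{n,k}\,dx$, where the $a_n$ are constants and the sum is over $n\ge2$ and $k\ge0$ with $n+2k=p$. Fix $\kappa>0$ with
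\begin{equation}
\kappa(4pK+1)<\min(K,1/6),\label{kappa}
\end{equation}
and let $j$ be the largest integer with $r_j\le R^\kappa$. Then as $T\to\infty$
\[
\Big(B^{(T)},\frac{F-E_jF}{R^{pK+1/2}}\Big)\law\big(B,\ c\sqrt{\al_{p,1}}\,\eta\big),\qquad c^2=\sum a_n^2\,n!\,\si^{2n}\int\rho^n(u)\,du .
\]
\end{lemma}

\noindent{\bf Proof of Theorem \ref{theo-main}.}
Define the Hermite polynomials by $e^{zx-z^2v/2}=\sum\He_n(x;v)z^n/n!$. Since $c_{2,0}=\si^2/2$, and every other $c_\mu$ has $|\mu|\ge3$, (\ref{Pdef}) shows that
\begin{equation}
P_{n,k}(D,L)=L^k\He_n(D;\si^2L)+\text{terms of weight less than }n+2k .\label{tri}
\end{equation}
Also $P_{0,k}=L^k$, and no $P_{n,k}$ with $(n,k)\ne(0,0)$ has a constant term. Next, $\int\{(L^x+D^x)^{k+1}-(L^x)^{k+1}\}\,dx=0$. Expanding this gives
\begin{equation}
\int D^x(L^x)^k\,dx=-\frac1{k+1}\sum_{l=2}^{k+1}\binom{k+1}l\int(D^x)^l(L^x)^{k+1-l}\,dx ,\label{tel}
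\end{equation}
and every monomial on the right has weight less than $2k+1$.

Let $P$ be a polynomial of weight at most $q$ with no constant term. By (\ref{tri}), (\ref{tel}) and induction on $q$, the integral $\int P(D^x,L^x)\,dx$ is a linear combination of the $\int P^x_{n,k}\,dx$ with $n\ge2$, $n+2k\le q$, and of the $\al_{k,T}$ with $1\le k\le q/2$. The coefficients do not depend on $T$. Since
\[
D^p=\sum_{n+2k=p}a_nL^k\He_n(D;\si^2L),\qquad a_n=\binom pn m_{p-n}\si^{p-n},
\]
we obtain
\begin{equation}
\int(D^x)^p\,dx=F+F'+m_p\si^p\al_{p/2,T}+\sum_{1\le k<p/2}b_{p,k}\,\al_{k,T}.\label{expand}
\end{equation}
Here $F$ is as in Lemma \ref{lem-clt} with these $a_n$, so that $c=c_p$. The term $F'$ is a combination of the $\int P^x_{n,k}\,dx$ with $n\ge2$ and $n+2k<p$.

Put $N=R^{pK+1/2}$, which is the denominator in (\ref{mainT}). Since $\ga>1/2$, Lemma \ref{lem-coarse} shows that $E_jF/N\to0$ in $L^2$ for the $j$ of Lemma \ref{lem-clt}. Hence $F/N\law c_p\sqrt{\al_{p,1}}\,\eta$, jointly with $B^{(T)}$. The same two lemmas, applied to lower weights, show that $F'/N\to0$ in probability. Lemma \ref{lem-coarse} with $j=J$ gives
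\begin{equation}
E(F+F')=o(N).\label{mean}
\end{equation}

By scaling, $\al_{k,T}$ has the law of $R^{2kK+1}\al_{k,1}$. So $\al_{k,T}/N\to0$ in probability whenever $(p-2k)K>1/2$.

Suppose $p$ is even. Since $4K>1/2$, only $k=p/2-1$ can contribute to the last sum in (\ref{expand}), and we set $b_p=b_{p,p/2-1}$. The sum is empty if $p=2$. It is negligible if $2K>1/2$, that is, if $H<2/3$.

Suppose $p$ is odd. Replacing $B$ by $-B$ changes the sign of $\int(D^x)^pdx$, so this integral has mean zero. By (\ref{expand}) and (\ref{mean}),
\[
\sum_kb_{p,k}R^{2kK+1}E\al_{k,1}=o(N).
\]
Therefore $b_{p,k}=0$ whenever $(p-2k)K\le1/2$, and the remaining terms are negligible. This proves (\ref{mainT}) jointly with $B^{(T)}$, and (\ref{main}) follows from (\ref{scale}).\qed

\begin{remark}{\rm
For even $p\ge4$ and $2/3\le H<4/5$, (\ref{expand}) and (\ref{mean}) identify the constant as
\[
b_p=\lim_{T\to\infty}\frac{E\int(\De^1L^x_T)^p\,dx-m_p\si^pE\al_{p/2,T}}{E\al_{p/2-1,T}} .
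\]
We have not evaluated this limit, and we do not claim that it is nonzero.}
\end{remark}

\section{Renormalization of the cumulants}\label{sec-ren}

We first prove the size estimates of Lemma \ref{lem-ren}. The value of $c_{2,0}$ is found at the end of the section.

\medskip\noindent{\bf Proof of the size estimates in Lemma \ref{lem-ren}.}
We have $V^j_{0,1}=\ell_j$ and $V^j_{1,0}=d_j$. Since $e_{0,1}=0$ and $e_{1,0}=-K-\ga/2>-1$, these two cases follow from Lemma \ref{lem-lt}. For $\mu=(n,k)$ with $n+k\ge2$ we argue by induction on $|\mu|$. We put $c_\mu=0$ if $n=0$.

Expand (\ref{Vdef}) in cumulants at $j=0$. This gives $V^0_\mu=-c_\mu\ell_0+N^0_\mu$. Here $N^0_\mu$ is a linear combination of cumulants of order at least two of $L^0(y+X^0)$ and $L^1(y+X^0)$. Its coefficients involve only those $c_{\mu'}$ with $|\mu'|<|\mu|$. By Lemma \ref{lem-lt}, $N^0_\mu$ is local at scale $0$, of size $1$.

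For $j\ge1$ write $X^j=X^{j-1}+Z$ with $Z=Z^{j-1,j}$, and take the expectation in (\ref{Vdef}) first over $X^{j-1}$ and then over $Z$. This gives $V^j_\mu=\Pi_{j-1,j}V^{j-1}_\mu+N^j_\mu$, where
\begin{equation}
N^j_\mu(y)=\sum_{m\ge2}\frac1{m!}\sum_{\mu_1+\dots+\mu_m=\mu}\cum\big(V^{j-1}_{\mu_1}(y+Z),\dots,V^{j-1}_{\mu_m}(y+Z)\big).
\end{equation}
Each $\mu_l$ has smaller weight than $\mu$, and
\[
2K(m-1)+\sum_le_{\mu_l}=(|\mu|-2)K-\sum_l\ga_{\mu_l}\le e_\mu .
\]
By the induction hypothesis and Lemma \ref{lem-cum}, $N^j_\mu$ is local at scale $j$, of size $r_j^{e_\mu}$. It does not involve $c_\mu$. Iterating the recursion, we obtain
\begin{equation}
V^j_\mu=\Big(\sum_{i=0}^j\overline{N^i_\mu}-c_\mu\Big)\ell_j+\sum_{i=0}^j\big(\Pi_{i,j}N^i_\mu-\overline{N^i_\mu}\,\ell_j\big).\label{flow}
\end{equation}
Since $e_\mu\ge-\ga>-\beta$, Lemma \ref{lem-av} shows that the last sum has size
\[
\sum_{i\le j}r_i^{e_\mu}(r_i/r_j)^\beta\le Cr_j^{e_\mu}.
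\]
Also $|\overline{N^i_\mu}|\le Cr_i^{e_\mu}$, and $e_\mu\ne0$ by the choice of $\ga$. If $e_\mu>0$, which includes the case $n=0$, take $c_\mu=0$. If $e_\mu<0$, take $c_\mu=\sum_{i=0}^\infty\overline{N^i_\mu}$. In both cases the coefficient of $\ell_j$ in the first term of (\ref{flow}) is $O(r_j^{e_\mu})$. This completes the induction.\qed

We also need the covariance of two increments. Put
\[
C^j_u(y)=\Cov\big((L^1-L^0)(y+X^j),\,(L^{u+1}-L^u)(y+X^j)\big)
\]
and $\omega_j(u)=\sum_{i\le j}r_i^{2K-2}\jb{u/r_i}^{-2}$. Since $0<K<1$,
\begin{equation}
\omega_j(u)\le C\jb u^{2K-2},\qquad\int\omega_j(u)\,du\le C(j+1)\,r_j^{\max(0,2K-1)}.\label{omega}
\end{equation}

\begin{lemma}\label{lem-cov}
$C^j_u$ is local at scale $j$, of size $\omega_j(u)$. The difference $C^j_u-\si^2\rho(u)\ell_j$ has size $r_j^{-\ga}$.
\end{lemma}

\noindent{\bf Proof.}
The law of total covariance gives $C^j_u=\sum_{i\le j}\Pi_{i,j}N^i$, where $N^0=C^0_u$ and
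\[
N^i(y)=\Cov\big(d_{i-1}(y+Z^{i-1,i}),\,d_{i-1}(y+Z^{i-1,i}-u)\big),\qquad i\ge1 .
\]
By Lemmas \ref{lem-lt} and \ref{lem-cum}, $N^i$ has size $r_i^{2K-2}\jb{u/r_i}^{-2}$. The first assertion now follows from Lemma \ref{lem-av}. This size is at most $r_i^{-\ga}$. So the argument used for (\ref{flow}) shows that $C^j_u-c(u)\ell_j$ has size $r_j^{-\ga}$, where $c(u)=\sum_{i\ge0}\overline{N^i}$.

It remains to identify $c(u)$. We have
\[
E_J(D^xD^{x+u})=C^J_u(Y^J-x)+d_J(Y^J-x)\,d_J(Y^J-x-u)
\]
and $\int\ell_J(Y^J-x)\,dx=T$. Lemma \ref{lem-ev} therefore gives
\begin{equation}
E\int D^xD^{x+u}\,dx=c(u)T+O\big(R^{2K+1-\ga+\ep}+R^{4K-1+\ep}\big)=c(u)T+o(T).\label{cu}
\end{equation}
On the other hand,
\begin{equation}
E\int(L^{x+u}-L^x)^2\,dx=4\int_0^T(T-\tau)\big(\ph_{\tau^{2H}}(0)-\ph_{\tau^{2H}}(u)\big)\,d\tau ,\label{second}
\end{equation}
which is $\si^2|u|^{2K}T+o(T)$ by (\ref{sigma}). By polarization, the left side of (\ref{cu}) is $\si^2\rho(u)T+o(T)$.\qed

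Finally, $2V^j_{2,0}=C^j_0-2c_{2,0}\ell_j$ has size $r_j^{-\ga}$, and $\rho(0)=1$. By Lemma \ref{lem-cov}, $(\si^2-2c_{2,0})\ell_j$ has size $r_j^{-\ga}$. Evaluating at $Y^J-x$ and integrating in $x$ gives $|\si^2-2c_{2,0}|\,T=o(T)$. Hence $c_{2,0}=\si^2/2$, and Lemma \ref{lem-ren} is proved.

\section{Proof of Lemma \ref{lem-coarse}}\label{sec-coarse}

Write $V^{i,x}_\mu=V^i_\mu(Y^i-x)$ and $d^x_i=d_i(Y^i-x)$. The bounds (\ref{cumd})--(\ref{cumV}) below hold for all $2/5<H<1$.

Let $i<J$ and $m\ge2$. Lemmas \ref{lem-lt}, \ref{lem-cum} and \ref{lem-ev} give
\begin{equation}
\cum_{i+1}(d_i^{x_1},\dots,d_i^{x_m})\prec(R^Kr_i^{K-1})^m\,\jb{x_1/R}^{-2}\prod_l\jb{(x_l-x_1)/r_i}^{-2},\label{cumd}
\end{equation}
because $r_i^{2K(m-1)-m}R^{2K}=(R/r_i)^{2K}r_i^{(2K-1)m}\le C(R^Kr_i^{K-1})^m$.

Now $E_{i+1}d^x_i=d^x_{i+1}$. So the conditional moments of $d^x_i-d^x_{i+1}$ are polynomials in the cumulants (\ref{cumd}), and $d^x_i-d^x_{i+1}\prec R^Kr_i^{K-1}$. Lemma \ref{lem-ev} gives $d^x_J\prec R^{2K-1}$. Summing over scales, and using $K<1$, we get
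\begin{equation}
d^x_i\prec R^Kr_i^{K-1}.\label{dsize}
\end{equation}
It follows that for every $\mu$
\begin{equation}
V^{i,x}_\mu\prec R^{|\mu|K}r_i^{-\ga_\mu}.\label{Vsize}
\end{equation}
For $\mu=(1,0)$ this is implied by (\ref{dsize}). For $|\mu|\ge2$ it follows from Lemmas \ref{lem-ren} and \ref{lem-ev}, since $r_i\le2R$. In the same way as (\ref{cumd}) we obtain, for $m\ge2$,
\begin{equation}
\cum_{i+1}\big(V^{i,x_1}_{\mu_1},\dots,V^{i,x_m}_{\mu_m}\big)\prec\jb{x_1/R}^{-2}\prod_lR^{|\mu_l|K}r_i^{-\ga_{\mu_l}}\jb{(x_l-x_1)/r_i}^{-2}.\label{cumV}
\end{equation}

Let $\mu=(n,k)$ with $n\ge2$ and $|\mu|=p$. By (\ref{EP}), $E_iP^x_\mu$ is a linear combination of monomials $\prod_lV^{i,x}_{\mu_l}$ with $\sum\mu_l=\mu$. In each of them $\sum_l\ga_{\mu_l}\ge\ga_\mu=\ga$. Put $F_i=\int E_iP^x_\mu\,dx$.

At the top scale $r_J$ is comparable to $R$, and Lemmas \ref{lem-ren} and \ref{lem-ev} give
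\begin{equation}
F_J\prec R^{pK+1-\ga}.\label{top}
\end{equation}
For $i<J$,
\[
E(F_i-F_{i+1})^2=\int\!\!\int E\,\Cov_{i+1}\big(E_iP^x_\mu,\,E_iP^{x'}_\mu\big)\,dx\,dx' .
\]
Expand the covariance of two monomials by the Leonov--Shiryaev formula. Bound blocks of size one by (\ref{Vsize}) and the other blocks by (\ref{cumV}). At least one block contains a factor at $x$ and a factor at $x'$. Hence
\[
\Cov_{i+1}\big(E_iP^x_\mu,\,E_iP^{x'}_\mu\big)\prec R^{2pK}r_i^{-2\ga}\jb{x/R}^{-2}\jb{(x-x')/r_i}^{-2},
\]
and so
\begin{equation}
E(F_i-F_{i+1})^2\le C_\ep R^{2pK+1+\ep}\,r_i^{1-2\ga}.\label{incr}
\end{equation}
Since $\ga>1/2$, summing the square roots of (\ref{incr}) over $j\le i<J$ and adding (\ref{top}) proves the lemma.\qed

\section{Proof of Lemma \ref{lem-clt}}\label{sec-clt}

Write $r=r_j$, $N=R^{pK+1/2}$, $\xi_T=(F-E_jF)/N$ and $\ell^x=E_jL^x$. Note that $r$ is comparable to $R^\kappa$, so any negative power of $r$ absorbs the factor $R^\ep$ hidden in $\prec$.

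By (\ref{dsize}) and Lemma \ref{lem-ev},
\begin{equation}
E_jD^x\prec R^K,\qquad\ell^x\prec R^{2K}\jb{x/R}^{-2}.\label{first}
\end{equation}
Let $b\ge2$, and let each $\zeta_l$ be either $D^{x_l}$ or $L^{x_l}$. Lemmas \ref{lem-lt} and \ref{lem-ev} give
\begin{equation}
\cum_j(\zeta_1,\dots,\zeta_b)\prec r^{2K(b-1)}R^{2K}\jb{x_1/R}^{-2}\prod_l\jb{(x_l-x_1)/r}^{-2}.\label{crude}
\end{equation}

\subsection{Cumulants of order $m\ge3$}

The integrand of $F$ is a polynomial in $D^x$ and $L^x$ of weight at most $p$. By the Leonov--Shiryaev formula, the $m$-th conditional cumulant of $F$ is the integral over $x_1,\dots,x_m$ of a finite sum of products of the quantities (\ref{first}) and (\ref{crude}).

In each product the power of $R$ is at most $mpK$, since a block of size at least two has weight at least two. The power of $r$ is at most $2mpK$. The blocks connect $x_1,\dots,x_m$, so we can keep the decay factors along a spanning tree, together with one factor $\jb{x_l/R}^{-2}$. Integration then contributes $Rr^{m-1}$. Therefore
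\begin{equation}
\cum_j(\xi_T,\dots,\xi_T)\prec R^{1-m/2}\,r^{m(2pK+1)}.\label{high}
\end{equation}
For $m\ge3$ we have $1-m/2\le-m/6$. By (\ref{kappa}), the right side is a negative power of $R$.

\subsection{The variance}

We show that
\begin{equation}
E_j\xi_T^2-c^2R^{-2pK-1}\al_{p,T}\to0\quad\text{in probability}.\label{var}
\end{equation}
Let $G^x=\exp\{zD^x+\theta(z,w)L^x\}$, and let $G^{x'}$ be the same series at $x'$ in variables $z',w'$. Then
\[
E_j(G^xG^{x'})-E_jG^x\,E_jG^{x'}=E_jG^x\,E_jG^{x'}\,(e^{\Lambda}-1).
\]
Here $\Lambda$ is a power series with coefficients $\Lambda_{\mu,\mu'}$, $\mu,\mu'\neq(0,0)$. Each coefficient is a linear combination of cumulants (\ref{crude}) of order at most $|\mu|+|\mu'|$ which involve both $x$ and $x'$. Hence
\[
\Lambda_{\mu,\mu'}\prec r^{2K(|\mu|+|\mu'|)}R^{2K}\jb{x/R}^{-2}\jb{(x-x')/r}^{-2}.
\]
By (\ref{EP}), $\Cov_j(P^x_{n,k},P^{x'}_{n',k'})$ is a linear combination of monomials in the $V^{j,x}_\mu$, $V^{j,x'}_{\mu'}$ and $\Lambda_{\mu,\mu'}$. We give $\Lambda_{\mu,\mu'}$ weight $|\mu|+|\mu'|$. Each monomial then has total weight $2p$ and contains at least one factor $\Lambda_{\mu,\mu'}$.

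We have $V^{j,x}_{1,0}\prec R^K$, and $V^{j,x}_\mu\prec r^{2K|\mu|}R^{2K}$ for $|\mu|\ge2$. So if a monomial has a factor of weight at least three, its integral over $x,x'$ is $\prec N^2r^{4pK+1}R^{-K}$. This is negligible by (\ref{kappa}).

The remaining monomials are products of the factors $V_{1,0}$, $V_{2,0}$ and $V_{0,1}=\ell$, taken at $x$ or $x'$, and of $d\ge1$ copies of
\[
C^{x,u}:=\Lambda_{(1,0),(1,0)}=C^j_u(Y^j-x),\qquad u=x'-x .
\]
Lemmas \ref{lem-cov} and \ref{lem-ev} give
\begin{equation}
C^{x,u}\prec R^{2K}\omega_j(u)\jb{x/R}^{-2},\qquad C^{x,u}-\si^2\rho(u)\ell^x\prec R^{2K}r^{-\ga}\jb{x/R}^{-2}.\label{Cxu}
\end{equation}
By (\ref{Vsize}), each factor $V_{1,0}$ or $V_{2,0}$ gains at least $r^{-\ga/2}$. There are three cases.

\medskip\noindent\emph{Case 1: $d=1$.} Since $n,n'\ge2$, there is such a factor at $x$ and another at $x'$. By (\ref{omega}) the integral is $\prec N^2r^{\max(0,2K-1)-\ga}$. This is negligible by (\ref{gamma}).

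\medskip\noindent\emph{Case 2: $d\ge2$ and $(n,n')\ne(d,d)$.} There is at least one such factor. Since $4K-4<-1$, the integrals $\int\omega_j^d$ are bounded in $j$. So the integral is $\prec N^2r^{-\ga/2}$, which is negligible.

\medskip\noindent\emph{Case 3: $n=n'=d$.} Then $k=k'$, and the contribution is
\[
n!\int\!\!\int(C^{x,u})^n(\ell^x\ell^{x+u})^k\,dx\,du .
\]
We have $|\rho(u)|\le C\jb u^{2K-2}$. So by (\ref{Cxu}), replacing $C^{x,u}$ by $\si^2\rho(u)\ell^x$ produces an error
\[
\prec N^2\int\min\big(r^{-\ga},\jb u^{2K-2}\big)\jb u^{2K-2}\,du .
\]
The integral is bounded by a negative power of $r$.

By (\ref{crude}) with $b=2$, $\|L^x-\ell^x\|_2\le C_\ep R^{2K+\ep}(r/R)^K$. Like $\ell^x$, the variable $L^x$ is $\prec R^{2K}\jb{x/R}^{-2}$. So by the Cauchy--Schwarz inequality we may replace each $\ell$ by $L$, with an error that is $o(N^2)$ in $L^1$. This leaves
\[
n!\,\si^{2n}\int\rho^n(u)\int(L^x)^{n+k}(L^{x+u})^k\,dx\,du .
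\]
By scaling, $N^{-2}$ times the inner integral equals $\int(\wh L^x)^{n+k}(\wh L^{x+u/R})^k\,dx$, where $\wh L$ is the local time of $B^{(T)}$ at time $1$. The law of $\wh L$ does not depend on $T$, and $\wh L$ is continuous with compact support. By H\"older's inequality this integral is at most $\int(\wh L^x)^pdx=R^{-2pK-1}\al_{p,T}$. Since $\rho^n\in L^1$, dominated convergence lets us replace $u/R$ by $0$. Summing over $n$ gives (\ref{var}).

\subsection{Conclusion}

Put $S_T=E_j\xi_T^2$. By (\ref{var}) the family $S_T$ is tight. By (\ref{high}), each conditional moment of $\xi_T$ differs from the corresponding moment of $N(0,S_T)$ by a quantity that tends to $0$ in probability. Expand $e^{iv\xi_T}$ in a Taylor series and bound the remainder by an even moment. It follows that for each real $v$
\[
E_je^{iv\xi_T}-e^{-v^2S_T/2}\to0\quad\text{in probability}.
\]
By (\ref{gauss}), the path $B^{(T)}$ is within uniform distance $\prec r/R$ of the $\G_j$-measurable path $R^{-1}(Y^j_{Ts}-Y^j_0)$. So for every bounded Lipschitz function $\Theta$ on $C[0,1]$,
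\[
E\big(\Theta(B^{(T)})e^{iv\xi_T}\big)=E\big(\Theta(B^{(T)})e^{-v^2S_T/2}\big)+o(1).
\]
By (\ref{var}) and scaling, this converges to $E\big(\Theta(B)e^{-v^2c^2\al_{p,1}/2}\big)$, which proves the lemma.\qed

The law of $B^{(T)}$ does not depend on $T$. Approximating in $L^1$, we see that the last convergence holds for every bounded measurable $\Theta$. Thus the convergence in Lemma \ref{lem-clt} holds jointly with any measurable function of $B^{(T)}$.

\section{Proof of Theorem \ref{theo-two}}\label{sec-two}

\subsection{$H\ge4/5$}

Here $K\le1/8$. Let $F=\int(D^x)^2dx$, so that $F-\si^2T=\int P^x_{2,0}\,dx$. Take $j$ as in Lemma \ref{lem-clt} with $p=2$. We will show that
\begin{equation}
R^{2K-1}(E_jF-\si^2T)+\la\RR^{(T)}\to0\quad\text{in probability},\label{goal}
\end{equation}
where $\RR^{(T)}$ is the variable $\RR_1$ computed from $B^{(T)}$. Note that $R^{1-2K}=T^{2H-1}$.

By Lemma \ref{lem-clt}, $F-E_jF$ is of order $R^{2K+1/2}$. This order equals $R^{1-2K}$ when $H=4/5$, and is smaller when $H>4/5$. So (ii) and (iii) follow from (\ref{goal}), Lemma \ref{lem-clt} and (\ref{scale}).

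Put $\EE_{-1}=F$, and for $0\le i\le J$ let
\[
\EE_i=\int(d^x_i)^2dx,\qquad M_i=\EE_{i-1}-E_i\EE_{i-1},\qquad S_i=E_i\EE_{i-1}-\EE_i .
\]
With $S=\sum_{i=0}^JS_i$ we have $F=\sum_iM_i+\EE_J+S$, and hence
\[
E_jF=\sum_{i>j}M_i+\EE_J+E_jS,\qquad ES=EF-E\EE_J .
\]
The argument for (\ref{incr}), using (\ref{cumd}) and (\ref{dsize}), gives $EM_i^2\le C_\ep R^{4K+1+\ep}r_i^{4K-3}$ for $i\ge1$. Lemma \ref{lem-ev} gives $\EE_J\prec R^{4K-1}$. By (\ref{second}), $EF=\si^2T+O(1)$. Therefore
\begin{equation}
E_jF-\si^2T=E_j(S-ES)+o(R^{2K+1/2})\quad\text{in }L^2 .\label{red}
\end{equation}

Let $\Psi_v(a)=2\ph_v(a)-\ph_v(a+1)-\ph_v(a-1)$, and set $g_{-1}=0$. Integrating in $x$ gives
\[
S_i=\int_0^T\!\!\int_0^Tk_i(s-s',\,Y^i_s-Y^i_{s'})\,ds\,ds',
\]
where
\[
k_i(\tau,\cdot)=\Psi_{2\nu r_i^2-2g_i(\tau)+2g_{i-1}(\tau)}-\Psi_{2\nu r_i^2}.
\]
The function $k_i(\tau,\cdot)$ is even, and it vanishes for $|\tau|\ge\de_i$. We have $|\Psi_v|\le C\min(v^{-1/2},v^{-3/2})$. So $|k_i|\le Cr_i^{-3}$ for $i\ge1$, and $|k_0|\le C|\tau|^{-H}$. In all cases
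\begin{equation}
\int\sup_a|k_i(\tau,a)|\,d\tau\le Cr_i^{2K-2}.\label{ki}
\end{equation}

The process $Y^i$ has the same increments as $U^i$. The covariance of its derivative at times $s,s'$ is at most $C\max(\de_i,|s-s'|)^{2H-2}$ in absolute value. For $|\tau|\le\de_i$ we have $\Var U^i_\tau\ge c\tau^2\de_i^{2H-2}$. Hence the correlation of $Y^i_{s+\tau}-Y^i_s$ and $Y^i_{s'+\tau}-Y^i_{s'}$ is at most $C\jb{(s-s')/\de_i}^{2H-2}$ in absolute value.

Expand $k_i(\tau,\cdot)$ in Hermite polynomials of this increment. Only even orders occur, so covariances are bounded by the square of the correlation times $\sup_a|k_i(\tau,a)|^2$. With (\ref{ki}) and Minkowski's inequality this gives
\begin{equation}
\|S_i-ES_i\|_2\le Cr_i^{2K-2}\de_i^{2-2H}T^{2H-1}=Cr_i^{6K-2}\,T^{2H-1}.\label{Si}
\end{equation}
These bounds are summable in $i$.

Fix $i$. For the Hermite orders $4$ and above, the fourth power of the correlation appears, so they contribute $o(T^{2H-1})$. The term of order two is
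\[
\frac12\int Ek_i''(\tau,U^i_\tau)\int_0^{T-|\tau|}\big\{(Y^i_{s+|\tau|}-Y^i_s)^2-\Var U^i_\tau\big\}\,ds\,d\tau ,
\]
where primes are derivatives in the second variable.

Fix $\tau>0$ and compare the processes $(Y^i_{s+\tau}-Y^i_s)/\tau$ and $B_{s+1}-B_s$. Their two covariances and their cross covariance are bounded. All three are asymptotic to $H(2H-1)|s-s'|^{2H-2}$ at large distances, because $X^i$ is independent of $Y^i$ and has finite range. Since $4H-4>-1$, the centered integrals of their squares differ by $o(T^{2H-1})$ in $L^2$. By (\ref{rosenblatt}) with $\ep=1/T$, the inner integral above is thus $T^{2H-1}(\tau^2\RR^{(T)}+o(1))$ in $L^2$.

By dominated convergence in $\tau$, and then in $i$ using (\ref{Si}),
\begin{equation}
T^{1-2H}(S-ES)-\RR^{(T)}\sum_{i\ge0}\frac12\int\tau^2Ek_i''(\tau,U^i_\tau)\,d\tau\to0\quad\text{in }L^2 .\label{Slim}
\end{equation}
Since $\Var U^i_\tau=|\tau|^{2H}-2\nu r_i^2+2g_i(\tau)$,
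\[
Ek_i''(\tau,U^i_\tau)=\Psi''_{|\tau|^{2H}+2g_{i-1}(\tau)}(0)-\Psi''_{|\tau|^{2H}+2g_i(\tau)}(0).
\]
So the sum over $i$ telescopes. The function
\[
-\Psi_v''(0)=\frac1{2\pi}\int\xi^2(2-2\cos\xi)e^{-v\xi^2/2}\,d\xi
\]
decreases to $0$ as $v\to\infty$, and $g_i(\tau)\uparrow\infty$. Hence the sum in (\ref{Slim}) equals $\frac12\int\tau^2\Psi''_{|\tau|^{2H}}(0)\,d\tau$. Integrating first in $\tau$ shows that this is $-\la$.

Finally, $\RR^{(T)}-E_j\RR^{(T)}\to0$ in $L^2$. Indeed, the approximation (\ref{rosenblatt}) is uniform in $T$, and for fixed $\ep$ we may replace $B^{(T)}$ in it by the $\G_j$-measurable path used at the end of Section \ref{sec-clt}. Now (\ref{goal}) follows from (\ref{red}) and (\ref{Slim}).\qed

\subsection{$H<2/5$}

Let $I(\xi)=|\int_0^1e^{i\xi B_s}ds|^2$. By Parseval's identity,
\[
h^{-2}Q_h=\frac1{2\pi}\int4h^{-2}\sin^2(h\xi/2)\,I(\xi)\,d\xi .
\]
The weight is at most $\xi^2$ and converges to $\xi^2$. Let $v$, $v'$ and $\varrho$ be the variances and the covariance of $B_{s_2}-B_{s_1}$ and $B_{s_4}-B_{s_3}$. Then
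\[
\Cov(I(\xi),I(\xi'))=\int_{[0,1]^4}e^{-(v\xi^2+v'\xi'^2)/2}\big(\cosh(\varrho\xi\xi')-1\big)\,ds ,
\]
which is positive for $\xi\xi'\ne0$. By dominated convergence, (i) follows once we show that $\int\!\int\xi^2\xi'^2\Cov(I(\xi),I(\xi'))\,d\xi\,d\xi'$ is finite.

With $\Delta=vv'-\varrho^2$, the integral over $\xi,\xi'$ at fixed $s$ is
\[
2\pi\big\{(vv'+2\varrho^2)\Delta^{-5/2}-(vv')^{-3/2}\big\}\le C\varrho^2\Delta^{-5/2}.
\]
As in \cite{HN1}, we consider the three relative positions of the two time intervals. Let $a,b,c$ be the successive gaps between the four times. Local nondeterminism \cite{Be,Pi} says that the covariance matrix of the three successive increments dominates a constant times its diagonal. This gives the lower bounds on $\Delta$ below.

\emph{Overlapping intervals.} Let $x\ge y\ge z$ be $a,b,c$ in decreasing order. Then $\Delta\ge C^{-1}(xy)^{2H}$ and $\varrho^2\le Cx^{4H}$. Integration in $z$ leaves $Cx^{-H}y^{1-5H}$, which is integrable since $H<2/5$.

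\emph{Nested intervals.} Here $\Delta\ge C^{-1}b^{2H}(a+c)^{2H}$, and $|\varrho|\le b^{2H}$ since $2H<1$. The integrand is at most $Cb^{-H}(a+c)^{-5H}$, which is integrable.

\emph{Disjoint intervals.} By symmetry let $a\le c$. Here $\Delta\ge C^{-1}(ac)^{2H}$ and $|\varrho|\le\min(a^{2H},ac\,b^{2H-2})$. On $\{b\le c\}$, integration in $b$ leaves $Ca^{-H}c^{1-5H}$. On $\{b>c\}$ the integrand is at most $Cb^{-6H}$, and integration in $a$ and $c$ leaves $Cb^{2-6H}$. Both are integrable.\qed

\section{Proof of Lemmas \ref{lem-lt}--\ref{lem-ev}}\label{sec-proofs}

\noindent{\bf Proof of Lemma \ref{lem-lt}.}
The assertion about $d_j$ follows from the mean value theorem applied to $\ph_{\nu r_j^2}$. For the cumulants we may take $j=0$, by scaling. The spectral density of $X^0$ is
\[
\frac1{2\pi}\int_0^1a^{2H}|\wh\chi(a\xi)|^2da\ge C^{-1}\jb\xi^{-1-2H}.
\]
Put $|\psi|_*^2=\int\jb\xi^{1+2H}|\wh\psi(\xi)|^2d\xi$. Fourier inversion and the Cauchy--Schwarz inequality give
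\begin{equation}
\Big|\sum_lu_l\psi(s_l)\Big|^2\le C|\psi|_*^2\,\Var\Big(\sum_lu_lX^0_{s_l}\Big)\label{CM}
\end{equation}
for all real $u_l$.

Let $\Sigma$ be the covariance matrix of $(X^0_{s_1},\dots,X^0_{s_m})$, where $s_1<\dots<s_m$. Put $\tau_l=\min(1,s_l-s_{l-1})$. The function $\psi=\chi((\cdot-s_l)/\tau_l)$ vanishes at $s_1,\dots,s_{l-1}$, and $|\psi|_*^2\le C\tau_l^{-2H}$. By (\ref{CM}), the conditional variance of $X^0_{s_l}$ given the earlier values is at least $C^{-1}\tau_l^{2H}$. So $\det\Sigma\ge C^{-1}\prod_{l\ge2}\tau_l^{2H}$.

Also by (\ref{CM}), the vector $\zeta=(\psi(s_l))_l$ satisfies $\zeta^t\Sigma^{-1}\zeta\le C|\psi|_*^2$. For $\psi$ supported in an interval of fixed length, $|\psi|_*$ is bounded by a multiple of the $C^2$ norm.

The density $q_s$ of $(X^0_{s_l})_l$ is an entire function. For real vectors $\xi,\zeta$ it satisfies $|q_s(\xi+i\zeta)|=q_s(\xi)\exp(\zeta^t\Sigma^{-1}\zeta/2)$, and $\xi^t\Sigma^{-1}\xi\ge\max_l\xi_l^2/\nu$. Suppose that the times lie within $m-1$ of a point $s_0$, and that $\|\mathrm{Im}\,y\|_{0,s_0}<1$ with $A=m$. Take $\psi$ to be $\mathrm{Im}\,y$ times a cutoff. We get
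\begin{equation}
\big|q_s\big((x_l-y(s_l))_l\big)\big|\le C\prod_{l\ge2}\tau_l^{-H}\prod_l\exp\big(-|x_l-\mathrm{Re}\,y(s_l)|^2/C\big).\label{dens}
\end{equation}

The bound $q_s\le C\prod\tau_l^{-H}$ holds for real arguments and all times, and it is locally integrable. So the usual approximations to $L^x(y+X^0)$ converge in every $L^q$, and
\[
E\prod_lL^{x_l}(y+X^0)=\int_{[0,T]^m}q_s\big((x_l-y(s_l))_l\big)\,ds_1\cdots ds_m ,
\]
where the times are no longer ordered. The cumulant is given by the same integral with $q_s$ replaced by
\[
q^c_s=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{b\in\pi}q_{s_b},
\]
a sum over the partitions $\pi$ of $\{1,\dots,m\}$. If the times split into two groups at distance at least $1$, then all the densities factor and $q^c_s=0$. So only $|s_l-s_1|\le m-1$ contributes.

Define $f_{T,s_1}$ by integrating over $s_2,\dots,s_m$ and multiplying by $1_{[0,T]}(s_1)$. Then (L1) is clear, and (L2) holds because $X^0$ is stationary and reversible. For (L3), apply (\ref{dens}) to each block and use
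\begin{equation}
\jb{x_l-y(s_l)}^{-1}\le C\jb{x_l-y(s_1)}^{-1}\jb{[y]_{0,s_1}},\qquad\jb{x_l}\le\jb{y(s_1)}\jb{x_l-y(s_1)}.\label{peetre}
\end{equation}
Since $|x_1|\le1$, the factor with $l=1$ supplies arbitrary decay in $y(s_1)$.\qed

\noindent{\bf Proof of Lemma \ref{lem-cum}.}
By scaling take $j=0$. Let $f^l$ be the density of $V_l$. By multilinearity the functional equals
\[
\int\cum\big(f^1_{T,s_1}(y+Z-x_1),\dots,f^m_{T,s_m}(y+Z-x_m)\big)\,ds_1\cdots ds_m .
\]
By (L1) and the finite range of $Z$, the integrand vanishes unless $|s_l-s_1|\le m(2A+2)$ for all $l$. Define the new density at $s_1$ by integrating over $s_2,\dots,s_m$.

With a larger $A$, (L1) is clear. Condition (L2) follows from (L2) for the $f^l$ and from the stationarity and reversibility of $Z$. Since $Z$ is real, the new density is holomorphic on a narrower strip. Take the norm $[y]_{1,s_1}$ with the larger $A$. By (\ref{L3}), (\ref{gauss}) and the first inequality in (\ref{peetre}), for all $q$ and $M$
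\[
\|f^l_{T,s_l}(y+Z-x_l)\|_q\le Ca_l\jb{y(s_1)-x_l}^{-M}\jb{[y]_{1,s_1}}^{C}.
\]
H\"older's inequality and the second inequality in (\ref{peetre}) now give (L3). At scale $j$, each of the $m-1$ time integrations contributes a factor $\de_j/r_j=r_j^{2K}$.\qed

\noindent{\bf Proof of Lemma \ref{lem-av}.}
By scaling we may take $i=0$ and $a=1$. Let $f_{T,s}$ be the density of $V$, and let $f$ be as in (L2). Define
\[
\overline V=\int Ef(x+U^0)\,dx .
\]
This is bounded, by (\ref{L3}) and (\ref{gauss}). The case $j=0$ is then trivial. Let $j\ge1$, and write $r=r_j$, $\de=\de_j$ and $Z=Z^{0,j}$.

Fix $s$, translate it to $0$, and call the resulting density $f_*$. Write $|\psi|$ for $\|\psi\|_{0,0}$. By Cauchy's estimates, on the strip of half the width the first two derivatives of $f_*$ also satisfy (\ref{L3}). We write $O^*(b)$ for a function of $y$ that is holomorphic on a strip $\|\mathrm{Im}\,y\|_{j,0}<\ep'$ and satisfies (\ref{L3}) there at scale $j$, with $b$ in place of $a$.

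\medskip\noindent\emph{Step 1: conditioning on the position.}
Let $v=\Var Z_0=\nu(r^2-1)$, which is comparable to $r^2$. Let $b(u)=E(Z_uZ_0)/v$. Then $b(0)=1$ and $b'(0)=0$, and by (\ref{gj})
\[
|b''(u)|\le Cv^{-1}\int_1^\infty a^{2H-3}da .
\]
So $|b-1|\le Cr^{-2}$.

Put $\wt Z=Z-Z_0$ and $\psi=y-y(0)$. The process $Z-Z_0b$ is independent of $Z_0$. Hence for real $y$
\begin{equation}
Ef_*(y+Z)=\int\ph_v(x-y(0))\,Ef_*\big(x+\wt Z+\psi+\zeta_x\big)\,dx,\label{cond}
\end{equation}
where $\zeta_x=(x-y(0)-Z_0)(b-1)$. The functions $\wt Z$, $\psi$ and $\zeta_x$ vanish at $0$. The moments of $|\wt Z|$ are bounded by (\ref{gauss}), and
\begin{equation}
|\psi|\le\frac r\de[y]_{j,0},\qquad|\zeta_x|\le\frac Cr\cdot\frac{|x-y(0)|+|Z_0|}r .\label{small}
\end{equation}
If $y$ is complex with $\|\mathrm{Im}\,y\|_{j,0}<\ep'$, then the imaginary part of $\psi+\zeta_x$ has norm at most $C\ep'$. For small $\ep'$, the right side of (\ref{cond}) therefore defines a holomorphic extension of the left side.

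The Gaussian factor in (\ref{cond}) absorbs every power of $|x-y(0)|/r$, and $f_*$ supplies arbitrary decay in $x$. Since $\jb{y(0)/r}\le\jb x\jb{(x-y(0))/r}$, it follows that
\begin{equation}
Ef_*(y+Z)=O^*(1).\label{O1}
\end{equation}
In the same way, (\ref{small}) and the bound on the derivative of $f_*$ show that deleting $\zeta_x$ changes (\ref{cond}) by $O^*(r^{-1})$. Next, by the mean value theorem,
\[
|\ph_v(x-y(0))-\ph_{\nu r^2}(y(0))|\le C_Mr^{-2}\jb x^{M+1}\jb{y(0)/r}^{-M}.
\]
We conclude that
\begin{equation}
Ef_*(y+Z)=\ph_{\nu r^2}(y(0))\,\Phi(\psi)+O^*(r^{-1}),\qquad\Phi(\psi)=\int Ef_*(x+\wt Z+\psi)\,dx .\label{step1}
\end{equation}

\medskip\noindent\emph{Step 2: time reversal.}
Suppose that $I_{0,s}\subset[0,T]$, so that $f_*=f$. By (L2) and the reversibility of $Z$, we have $\Phi(\psi(-\,\cdot))=\Phi(\psi)$. So the derivative of $\Phi$ at $0$ annihilates odd functions.

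The even part $\psi_e$ of $\psi$ vanishes at $0$ together with its derivative. Hence $|\psi_e|\le Cr\de^{-2}[y]_{j,0}$. By Taylor's formula and (\ref{small}),
\begin{equation}
|\Phi(\psi)-\Phi(0)|\le C\big(|\psi_e|+|\psi|^2\big)\jb{|\psi|}^C\le Cr^{-4K}\jb{[y]_{j,0}}^{C},\label{step2}
\end{equation}
because $(r/\de)^2=r^{-4K}$.

Now $U^0=\wt Z+U^j$, with $U^j$ independent of $Z$. So $\overline V=E\Phi(U^j)$. Applying (\ref{step2}) with $y=U^j$ and using (\ref{gauss}), we get $|\overline V-\Phi(0)|\le Cr^{-4K}$. Together with (\ref{step1}) and (\ref{step2}), this gives
\begin{equation}
Ef(y+Z)-\overline V\ph_{\nu r^2}(y(0))=O^*(r^{-\beta}).\label{bulk}
\end{equation}

\medskip\noindent\emph{Step 3: the ends of the time interval.}
Undoing the translation, we have $\Pi_{0,j}V-\overline V\ell_j=\int\wt f_{T,s}\,ds$, where
\[
\wt f_{T,s}(y)=Ef_{T,s}(y+Z)-\overline V1_{[0,T]}(s)\,\ph_{\nu r^2}(y(s)).
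\]
This vanishes unless $-A\le s\le T+A$. By (\ref{bulk}) it is $O^*(r^{-\beta})$ for $A\le s\le T-A$. By (\ref{O1}) it is $O^*(1)$ on the remaining set, which has measure at most $4A$.

Replace $\wt f_{T,s}$ by the average $\de^{-1}\int_{|u-s|\le\de/2}\wt f_{T,u}\,du$. This does not change the integral over $s$. With a larger $A$, the new density satisfies (L1) and (L2). It satisfies (L3) with size $r^{-\beta}+4A/\de$. Since $\de\ge r\ge r^\beta$, the lemma follows.\qed

\noindent{\bf Proof of Lemma \ref{lem-ev}.}
Only times $s\in I=[-3AT,3AT]$ contribute to $V$. Let $\Xi$ be the sum of $1$ and the variables
\[
\sup_{s\in I}[Y^j]_{j,s},\qquad r_j^{-1}\sup_I|X^j|,\qquad R^{-1}\sup_I|\wt B|,\qquad R^{-2K}\sup_z\wt L^z,
\]
where $\wt L$ is the local time of $\wt B$ on $I$. The first two are bounded by maxima of $O(T)$ variables of the type (\ref{gauss}). The last two have bounded moments, by scaling. So $\Xi\prec1$.

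Apply (\ref{L3}) with $M=4$, and use $Y^j=\wt B-X^j$. This gives
\[
|V(Y^j-x)|\le Ca\,\Xi^C\int_Ir_j^{-1}\jb{(\wt B_s-x)/r_j}^{-4}\,ds .
\]
Since $r_j\le2R$, we have $\jb{(\wt B_s-x)/r_j}^{-2}\le C\Xi^2\jb{x/R}^{-2}$. By the occupation density formula,
\[
\int_Ir_j^{-1}\jb{(\wt B_s-x)/r_j}^{-2}ds\le2\sup_z\wt L^z\le2\Xi R^{2K}.
\]
Combining these bounds proves the lemma.\qed

\begin{thebibliography}{99}

\bibitem{Be} S. M. Berman, Local nondeterminism and local times of Gaussian processes, \emph{Indiana Univ. Math. J.} 23 (1973), 69--94.

\bibitem{BGM} D. Brydges, G. Guadagni and P. K. Mitter, Finite range decomposition of Gaussian processes, \emph{J. Stat. Phys.} 115 (2004), 415--449.

\bibitem{C} S. Campese, A limit theorem for moments in space of the increments of Brownian local time, \emph{Ann. Probab.} 45 (2017); arXiv:1506.07358.

\bibitem{CLP} S. Campese, N. Lengert and M. Podolskij, Limit theorems for general functionals of Brownian local times, arXiv:2311.01251.

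\bibitem{CLMR} X. Chen, W. V. Li, M. B. Marcus and J. Rosen, A CLT for the $L^2$ modulus of continuity of Brownian local time, \emph{Ann. Probab.} 38 (2010), 396--438.

\bibitem{DaM} K. Das and G. Markowsky, Existence, renormalization, and regularity properties of higher order derivatives of self-intersection local time of fractional Brownian motion, arXiv:2011.13627.

\bibitem{DM} R. L. Dobrushin and P. Major, Non-central limit theorems for non-linear functionals of Gaussian fields, \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 27--52.

\bibitem{Du} P. Duch, Flow equation approach to singular stochastic PDEs, arXiv:2109.11380.

\bibitem{GH} D. Geman and J. Horowitz, Occupation densities, \emph{Ann. Probab.} 8 (1980), 1--67.

\bibitem{HN1} Y. Hu and D. Nualart, Renormalized self-intersection local time for fractional Brownian motion, \emph{Ann. Probab.} 33 (2005), 948--983.

\bibitem{HN2} Y. Hu and D. Nualart, Stochastic integral representation of the $L^2$ modulus of Brownian local time and a central limit theorem, \emph{Electron. Commun. Probab.} 14 (2009).

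\bibitem{HN3} Y. Hu and D. Nualart, Central limit theorem for the third moment in space of the Brownian local time increments, \emph{Electron. Commun. Probab.} 15 (2010).

\bibitem{HNX} Y. Hu, D. Nualart and F. Xu, Central limit theorem for an additive functional of the fractional Brownian motion, \emph{Ann. Probab.} 42 (2014), 168--203.

\bibitem{JNNP} A. Jaramillo, I. Nourdin, D. Nualart and G. Peccati, Limit theorems for additive functionals of the fractional Brownian motion, arXiv:2107.14294.

\bibitem{LS} V. P. Leonov and A. N. Shiryaev, On a method of calculation of semi-invariants, \emph{Theory Probab. Appl.} 4 (1959), 319--329.

\bibitem{MR1} M. B. Marcus and J. Rosen, $L^p$ moduli of continuity of Gaussian processes and local times of symmetric L\'evy processes, \emph{Ann. Probab.} 36 (2008), 594--622.

\bibitem{MR2} M. B. Marcus and J. Rosen, Central limit theorems for the $L^2$ norm of increments of local times of L\'evy processes, \emph{Electron. J. Probab.} 17 (2012), no. 7, 1--111.

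\bibitem{Pi} L. D. Pitt, Local times for Gaussian vector fields, \emph{Indiana Univ. Math. J.} 27 (1978), 309--330.

\bibitem{Po} J. Polchinski, Renormalization and effective Lagrangians, \emph{Nuclear Phys. B} 231 (1984), 269--295.

\bibitem{R} J. Rosen, A CLT for the third integrated moment of Brownian local time increments, \emph{Stoch. Dyn.} 11 (2011); arXiv:0907.2693.

\bibitem{T} M. S. Taqqu, Weak convergence to fractional Brownian motion and to the Rosenblatt process, \emph{Z. Wahrsch. Verw. Gebiete} 31 (1975), 287--302.

\bibitem{X} Y. Xiao, H\"older conditions for the local times and the Hausdorff measure of the level sets of Gaussian random fields, \emph{Probab. Theory Related Fields} 109 (1997), 129--157.

\bibitem{Y} Q. Yu, Higher order derivative of self-intersection local time for fractional Brownian motion, arXiv:2008.05633.

\end{thebibliography}

\end{document}
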